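\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\def\l{\lambda}
\def\p{\partial}
\def\vt{\vartheta}
\def\w{\wedge}
\def\C{\mathbb{C}}
\def\cL{\mathcal{L}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\dv}{\mathop{\mathrm{div}}\nolimits}
\begin{document}
\title{Deformed Dunajski--Tod equation and higher reductions of the generalized dispersionless 2DTL system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogdanov showed that the simplest interpolating reduction of the two-component dispersionless 2DTL system is a Legendre transform of the Dunajski--Tod equation. We find a corresponding closed form for every higher reduction, using hypergeometric periods of a closed two-form. Order one gives a deformation of the Dunajski--Tod equation, and order two gives a polynomial Monge--Amp\`ere equation. Order $n\ge3$ gives an involutive first-order system for threefolds in $\C^{2n}$. We also show that the reduction of order $n$ describes scalar-flat K\"ahler metrics with a homothety and a Killing spinor of valence $2n$.
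\end{abstract}

\section{Introduction}

Anti-self-dual vacuum metrics with a generic conformal symmetry are locally governed by the equation of Dunajski and Tod \cite{DT},
\begin{equation}
(F_{\tau\tau}-\eta^2F)F_{xy}-(F_{x\tau}-\eta F_x)(F_{y\tau}+\eta F_y)=4e^{2\rho\tau}.
\label{DT}
\end{equation}
Symmetries with null self-dual derivative lead instead to Dunajski's interpolating system \cite{Dun}. Bogdanov placed that system in an infinite series of differential reductions of the Manakov--Santini system \cite{BMS}. In \cite{B12} he built a similar series for his two-component generalization \cite{BToda} of the dispersionless 2DTL equation,
\begin{equation}
(e^{-\phi})_{tt}=m_t\phi_{xy}-m_x\phi_{ty},\qquad
e^{-\phi}m_{tt}=m_xm_{ty}-m_tm_{xy}.
\label{sys}
\end{equation}
The main result of \cite{B12} is that the simplest reduction, $m_t=e^{\alpha\phi}$, is equivalent to (\ref{DT}) by a Legendre type transformation. The higher reductions, of orders $n=1,2,\dots$, are defined there by a generating relation, and the constraint for $n=1$ is computed. To our knowledge, none of them has been brought to a closed form comparable with (\ref{DT}) or given a geometric meaning. The later papers \cite{B21,B25} treat reductions of other systems.

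Here we do both for all orders. We attach to each reduction a degree $r$, equal to $2n$ for the general reduction of order $n$, and a transformation to $r$ periods. The reduction then becomes a condition on the differentials of the periods, together with $\max(5-r,0)$ scalar equations. This holds for a class of reductions wider than that of \cite{B12}. For $n=1$ the outcome is
\begin{equation}
(F_{\tau\tau}-\alpha^2F)F_{xy}-(F_{x\tau}+\alpha F_x)(F_{y\tau}-\alpha F_y)=e^{2\tau}(FF_{xy}-F_xF_y),
\label{defDT}
\end{equation}
which contains (\ref{DT}) as a limit. For $n=2$ it is the Monge--Amp\`ere equation (\ref{MA}) below. For $n\ge3$ no scalar equations remain, and the solutions are threefolds in $\C^{2n}$ with prescribed tangent planes. In each case the general solution depends on two functions of two variables, against four for the full system \cite{DFK}. Geometrically, the simplest reduction singles out Ricci-flat metrics among scalar-flat K\"ahler metrics with a homothety, and the higher ones single out metrics with a Killing spinor.

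Several ingredients come from earlier work. Closed simple two-forms were used for Einstein--Weyl spaces in \cite{DMT}, and the form used here appears in \cite{B12}. Odesskii and Sokolov \cite{OS,Od} constructed integrable systems from hypergeometric periods, and this suggests taking periods as coordinates. Integrable quasilinear second-order equations and systems for threefolds in $\C^5$ were studied in \cite{BFT,DFKN}. Versions of (\ref{DT}) whose right-hand side depends on the first jet were classified in \cite{BFKN}. We do not claim that our equations lie outside these classes; the new point is their equivalence to the reductions of (\ref{sys}). Calderbank and Pedersen \cite{CP} obtained Einstein--Weyl spaces as quotients of scalar-flat K\"ahler metrics, and the first half of Proposition \ref{geom} is a coordinate form of their construction.

We begin with an elementary description, which gives equation (\ref{defDT}) and the geometric interpretation. We then develop the general period transform and apply it to orders $n\ge2$. All considerations are local and holomorphic. We treat the three-dimensional system (\ref{sys}), and not the higher flows of its hierarchy.

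\section{Higher reductions: elementary description}

\subsection{Two-component system and its reductions}

Let $m_t\ne0$ and put
\[
v=\frac{m_x}{m_t},\qquad w=v\phi_t-\phi_x,\qquad E=\frac{e^{-\phi}}{m_t},\qquad \delta=\l\p_\l,\qquad \ell=\frac{d\l}{\l}.
\]
The Lax pair of (\ref{sys}) consists of the vector fields
\[
X_1=\p_x-(\l+v)\p_t+w\delta,\qquad X_2=\p_y+\l^{-1}E(\p_t-\phi_t\delta).
\]
They commute if and only if
\begin{equation}
v_y=-E\,m_{tt}/m_t,\qquad w_y=(E\phi_t)_t,
\label{sys2}
\end{equation}
which is another way of writing (\ref{sys}). With respect to the volume form $\nu=\ell\w dt\w dx\w dy$ we have $\dv X_1=-v_t$ and $\dv X_2=-Em_{tt}/(\l m_t)$.

Following \cite{B12}, we define an interpolating reduction by the existence of a solution of
\begin{equation}
X_jf+\dv X_j=0,\qquad j=1,2,
\label{red}
\end{equation}
with prescribed dependence on $\l$. We allow any function
\[
f=-\alpha\ln\l-\sum_i\alpha_i\ln(\l-z_i)+(\text{rational function of }\l).
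\]
The constants $\alpha,\alpha_i$ and the orders of the poles at $0$, $\infty$ and the distinct points $z_i\ne0$ form the \emph{type} of the reduction. The points $z_i$ and the coefficients are functions of $x,y,t$. We denote by $D$ the polar divisor of the rational function $\delta f$, and call $r=\deg D$ the \emph{degree} of the reduction.

The simplest reduction has $f=-\alpha\ln\l$ and $r=0$. The reduction of order $n$ has
\begin{equation}
f=-\alpha\ln\l+a\l^n+\dots+be^{-n\phi}\l^{-n},
\label{ordern}
\end{equation}
with constants $a,b$, and with $\alpha=0$ in \cite{B12}. Unless stated otherwise we assume $ab\ne0$, so that $r=2n$. The one-sided reductions of \cite{B12}, in which $f$ is a polynomial in $\l$ or $\l^{-1}$, have $r=n$.

\subsection{Closed two-form}

We first restate the reduction without reference to coordinates. Let $W$ be a three-manifold with differential $d$, and let $\dd=d+\ell\delta$. Put $V=\langle\l^{-1},1,\l\rangle$ and consider two-forms
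\[
\Omega=e^f\omega,\qquad \omega=\ell\w\vt+h,
\]
where
\[
\vt=\l^{-1}\vt_-+\vt_0+\l\vt_+,\qquad h=\l^{-1}h_-+h_0+\l h_+.
\]
Here $\vt_k$ are one-forms and $h_k$ are two-forms on $W$, and we always require $\vt_-\w\vt_0\w\vt_+\ne0$. We may rescale $\l$ by a function on $W$, and move a function on $W$ from $e^f$ to $\omega$. These \emph{gauge transformations} preserve the shape of $\Omega$ and the type of $f$.

The form $\Omega$ is simple if and only if $\vt\w h=0$. It is closed if and only if
\begin{equation}
\nabla h=d\vt+df\w\vt,\qquad \nabla=\delta+\delta f,
\label{closed}
\end{equation}
and $dh+df\w h=0$. If $e^f$ is not rational in $\l$, the last equation follows from (\ref{closed}). Indeed, $d+df\w$ commutes with $\nabla$ and has square zero, while $\nabla$ is injective on rational functions.

The Lax pair defines the simple form $\omega=i_{X_2}i_{X_1}\nu$, for which
\begin{equation}
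\vt=\l\,dx+(dt+v\,dx)-\l^{-1}E\,dy,\qquad h=(\l^{-1}E\phi_t\,dy-w\,dx)\w\vt .
\label{laxform}
\end{equation}
In particular $h_+=0$ and $h_-=d\phi\w\vt_-$. By Cartan's formula, $\dd\Omega$ is the contraction of $e^f\nu$ with
\[
[X_2,X_1]+(X_2f+\dv X_2)X_1-(X_1f+\dv X_1)X_2 .
\]
The commutator has no $\p_x$ or $\p_y$ component. Hence $\Omega$ is closed exactly when (\ref{sys}) and (\ref{red}) hold.

Conversely, let $\Omega$ be any closed simple form of the above shape. The form $\l^2\omega$ is holomorphic at $\l=0$ and equals $d\l\w\vt_-$ there. So the integrable distribution $\ker\omega$ extends regularly to $\l=0$ and is tangent to this hypersurface. The same holds at $\l=\infty$. By the Frobenius theorem, after a rescaling of $\l$, there are independent first integrals
\begin{align*}
&L=\l+O(1), && x+tL^{-1}+O(L^{-2}) &&\text{near }\l=\infty,\\
&\tilde L=e^{\phi}\l+O(\l^2), && y-m\tilde L+O(\tilde L^2) &&\text{near }\l=0.
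\end{align*}
These expansions define functions $x,t,\phi,y,m$ on $W$. Up to nonvanishing holomorphic factors, $\omega$ equals
\[
\dd\ln L\w\bigl(L\,dx+dt+O(\l^{-1})\bigr)\quad\text{and}\quad
\dd\ln\tilde L\w\bigl(\tilde L^{-1}dy-dm+O(\l)\bigr)
\]
near the two points. Normalize the first factor to be $1$ at $\l=\infty$, and write the value of the second at $\l=0$ as $-Ee^\phi$. Then, for some function $v$,
\begin{gather*}
\vt_+=dx,\qquad \vt_-=-E\,dy,\qquad h_+=0,\qquad h_-=d\phi\w\vt_-,\\
\vt_0=dt+v\,dx\equiv Ee^\phi dm \pmod{dy}.
\end{gather*}
Thus $x,y,t$ are coordinates, $E=e^{-\phi}/m_t$ and $v=m_x/m_t$. The equation $\vt\w h=0$ determines $h_0$ from $h_\pm$, because a two-form whose product with all $\vt_k$ vanishes is zero. So $\omega$ is given by (\ref{laxform}), and we have proved the following.

\begin{prop}\label{form}
Solutions of (\ref{sys}), (\ref{red}) of a given type define closed simple forms $\Omega$ of that type. Up to gauge, every such form arises in this way.
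\end{prop}

Comparing $\vt_k$ and $h_\pm$ shows that solutions with the same $\Omega$ differ only by functions of one variable. Namely, $x$ and $y$ are reparametrized, and $t$ and $m$ undergo affine changes depending on $x$ and $y$ respectively. We identify such solutions.

Suppose that $f$ has extreme terms $f_n\l^n$ and $f_{-n}\l^{-n}$. The extreme coefficients of (\ref{closed}) show that $f_n$ depends only on $x$, and $e^{n\phi}f_{-n}$ only on $y$. Multiplying $L$ and $\tilde L$ by functions of the accompanying first integrals, we reach the normalization (\ref{ordern}).

\subsection{Legendre transform and deformed Dunajski--Tod equation}

Let $n=1$, so that $f=-\alpha\ln\l+a\l+f_0+be^{-\phi}\l^{-1}$. Equations (\ref{red}) consist of
\[
\p_tf_0=aw,\qquad \p_yf_0=aE\phi_t,
\]
an expression for $\p_xf_0$, and the constraint
\begin{equation}
m_{tt}=a(\phi_tm_x-\phi_xm_t)-bm_t^2\phi_y+\alpha\phi_tm_t .
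\label{constr}
\end{equation}
For $\alpha=0$ this is the constraint found in \cite{B12}.

The constraint is also sufficient. The two displayed equations for $f_0$ are compatible by (\ref{sys2}). For any solution $f_0$, the function $X_1f+\dv X_1$ is independent of $\l$ and is annihilated by $X_2$. It therefore depends only on $x$, and can be removed by adding a function of $x$ to $f_0$.

Assume $\phi_t\ne0$, define $\tau$ by $e^{2\tau}=4ab\,e^{-\phi}$, and use $x,y,\tau$ as coordinates. Take $2ae^{-\tau}\l$ as the new spectral variable and pass to the gauge
\[
f=-\alpha\ln\l+\tfrac12e^\tau(\l+\l^{-1}).
\]
Write $\vt_+=e^\tau A$ and $\vt_-=e^\tau B$. The coefficients of $\l^{\pm2}$ and $\l^{\pm1}$ in (\ref{closed}) give
\begin{equation}
\begin{gathered}
h_\pm=\pm d\tau\w\vt_\pm,\\
h_0=2(dA+\alpha\,d\tau\w A)+d\tau\w\vt_0=-2(dB-\alpha\,d\tau\w B)-d\tau\w\vt_0 .
\end{gathered}
\label{h1}
\end{equation}
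The coefficient of $\l^0$ gives $d\vt_0+\alpha h_0+e^{2\tau}d\tau\w(A+B)=0$. In terms of $S=A+B$ and $U=\vt_0+\alpha(A-B)$, the conditions that remain after eliminating $h$ are
\[
dS=-d\tau\w U,\qquad dU=-(\alpha^2+e^{2\tau})\,d\tau\w S .
\]

Let $I(\tau)\in\C^2$ be a fundamental solution of the Bessel equation $I''=(\alpha^2+e^{2\tau})I$. The two conditions say that $I'S+IU$ is closed, hence equal to $du$ for some $u\in\C^2$. Writing $u=FI'-GI$, we obtain
\[
S=dF-G\,d\tau,\qquad U=-dG+(\alpha^2+e^{2\tau})F\,d\tau .
\]
Since $A$ is proportional to $dx$ and $B$ to $dy$, it follows that $G=F_\tau$, $A=F_xdx$, $B=F_ydy$ and $\vt_0=-\sigma$, where
\[
\sigma=(F_{x\tau}+\alpha F_x)dx+(F_{y\tau}-\alpha F_y)dy+\bigl(F_{\tau\tau}-(\alpha^2+e^{2\tau})F\bigr)d\tau .
\]

Conversely, for any $F$ these formulae and (\ref{h1}) define a closed form $\Omega$. By (\ref{h1}), the coefficients of $\l^{\pm2}$ and $\l^{\pm1}$ in $\vt\w h$ vanish identically. What is left is
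\[
\vt\w h=2e^{2\tau}F_xF_y\,dx\w dy\w d\tau-2\,dx\w\sigma\w(dF_x+\alpha F_x\,d\tau).
\]
Its vanishing is equation (\ref{defDT}). Returning to the gauge (\ref{laxform}) by Proposition \ref{form}, we arrive at the following result.

\begin{prop}\label{one}
For $ab\ne0$, solutions of (\ref{sys}), (\ref{constr}) with $\phi_t\neq0$ correspond to solutions of (\ref{defDT}) with $F_xF_y\bigl(F_{\tau\tau}-(\alpha^2+e^{2\tau})F\bigr)\ne0$. The inverse transformation is given by quadratures:
\[
e^{-\phi}=\frac{e^{2\tau}}{4ab},\qquad dt\equiv-\frac{\sigma}{2aF_x}\pmod{dx},\qquad dm\equiv\frac{\sigma}{2bF_y}\pmod{dy}.
\]
\end{prop}

Where $F_{xy}\ne0$, equation (\ref{defDT}) can be solved for $F_{\tau\tau}$. Its general solution thus depends on two functions of two variables.

To recover the Dunajski--Tod equation, shift $\tau$ by $\ln\varepsilon$, which multiplies the right-hand side of (\ref{defDT}) by $\varepsilon^2$. Then add $\varepsilon^{-1}(xe^{-\alpha\tau}-4ye^{\alpha\tau})$ to $F$. The left-hand side does not change, and the right-hand side tends to $4e^{2\tau}$ as $\varepsilon\to0$. This is (\ref{DT}) with $\eta=-\alpha$ and $\rho=1$.

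\subsection{Scalar-flat K\"ahler metrics and Killing spinors}

Assume now that $m_{tt}\ne0$. Introduce a fourth variable $s$ and put
\[
p=e^s,\qquad q=p/m_t,\qquad \mathcal K=qm-pt .
\]
The function $\mathcal K/q$ is the Legendre transform of $m$ used in \cite{B12}. We regard $\mathcal K$ as the potential of a complexified K\"ahler metric, with $(x,p)$ as holomorphic and $(y,q)$ as antiholomorphic coordinates. The potential is homogeneous of degree one in $p,q$, so $K=p\p_p+q\p_q$ is a non-null homothety, which is not an isometry.

Since $\mathcal K_p=-t$ and $\mathcal K_x=pv$, the K\"ahler form is
\[
\varpi=d\p\mathcal K=d\bigl(p(dt+v\,dx)\bigr),
\]
and
\[
\varpi\w\varpi=-2\,\frac{v_ym_t^2}{m_{tt}}\,dx\w dp\w dy\w dq .
\]
The first equation of (\ref{sys2}) thus says that the determinant of the metric is a constant multiple of $e^{-\phi}$. The Ricci form is then proportional to $d\p\phi$, where
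\[
\p\phi=\Bigl(\phi_x-\frac{\phi_tm_{xt}}{m_{tt}}\Bigr)dx+\frac{\phi_tm_t}{m_{tt}}\,ds .
\]
A direct multiplication gives
\[
\p\phi\w\varpi=dp\w dx\w(w\,dt+E\phi_t\,dy).
\]
So the second equation of (\ref{sys2}) reads $d\p\phi\w\varpi=0$, that is, the scalar curvature vanishes. For the simplest reduction, $\phi=\alpha^{-1}\ln(p/q)$ is pluriharmonic and the metric is Ricci-flat.

Conversely, take a scalar-flat K\"ahler metric with a non-null, non-isometric homothety $K$ preserving the complex structure. Scale $K$ so that its Lie derivative fixes the metric, and choose coordinates with $K=p\p_p+q\p_q$. For any potential, $K\mathcal K-\mathcal K$ is a sum of functions of $(x,p)$ and $(y,q)$. It can be removed by changing the potential. Put $t=-\mathcal K_p$ and $m=\mathcal K_q$. As $K$ is non-null, $\mathcal K_{pq}\ne0$, so $x,y,t$ are coordinates on the space of orbits. Euler's identity gives $\mathcal K=qm-pt$ and hence $m_t=p/q$. Defining $\phi$ by the determinant, we recover (\ref{sys}).

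To interpret the higher reductions, lift the Lax pair to the commuting fields
\[
\hat X_j=X_j-(\dv X_j)\p_s .
\]
The fields $\hat X_1$ and $\l\hat X_2$ project to $a_1-\l\p_t$ and $Ea_2+\l\p_y$, where
\[
a_1=\p_x-v\p_t+v_t\p_s,\qquad a_2=\p_t+(m_{tt}/m_t)\p_s .
\]
Here $a_1,a_2$ annihilate $y,q$, while $\p_t,\p_y$ annihilate $x,p$. Moreover,
\[
\varpi(a_1,\p_t)=\varpi(a_2,\p_y)=0,\qquad \varpi(a_1,\p_y)=-pv_y=E\,\varpi(a_2,\p_t).
\]
So the projections span the family of totally null planes which, at $\l=0,\infty$, contains the two eigenspaces of the complex structure. Being an integrable lift of these planes, $\langle\hat X_1,\hat X_2\rangle$ is the twistor distribution.

A Killing spinor of valence $2n$ is a symmetric spinor with $\nabla_{A(A'}\chi_{B'\dots C')}=0$. Equivalently, it is a homogeneous polynomial of degree $2n$ on the spin bundle that is constant along the horizontal fields $\pi^{A'}\nabla_{AA'}$. The K\"ahler form gives a parallel spinor $\psi$ of valence two, whose polynomial vanishes at $\l=0,\infty$. Hence $\chi\mapsto\chi/\psi^n$ identifies Killing spinors with the first integrals of $\hat X_1,\hat X_2$ that are Laurent polynomials in $\l$ with exponents between $-n$ and $n$.

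The homothety lifts to $\p_s$. Therefore $K(\chi/\psi^n)=1$ means that $\chi/\psi^n=s-f$ with $f$ independent of $s$. Finally, $\hat X_j(s-f)=0$ is exactly (\ref{red}). This proves the next statement.

\begin{prop}\label{geom}
Solutions of (\ref{sys}) with $m_{tt}\ne0$ describe all scalar-flat K\"ahler metrics with a non-null, non-isometric homothety $K$ preserving the complex structure. Equations (\ref{red}) have a Laurent polynomial solution with exponents between $-n$ and $n$ if and only if the metric has a Killing spinor $\chi$ of valence $2n$ with $K(\chi/\psi^n)=1$. The case $ab\neq0$ of (\ref{ordern}) is that in which $\chi$ and $\psi$ have no common principal spinor.
\end{prop}

\section{Higher reductions: general construction}

\subsection{Hypergeometric periods}

The Bessel functions above are the first instance of a general construction. We call a type \emph{nonresonant} if $e^f$ is not rational in $\l$, and there is no point of the Riemann sphere at which it is holomorphic and vanishes. This covers (\ref{ordern}) with any $\alpha$, and all the higher reductions of \cite{B12}, including the one-sided ones. From now on the type is nonresonant.

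For a divisor $D'$, let $\cL(D')$ be the space of rational functions with poles bounded by $D'$. Put $N=(0)+(\infty)$, so that $V=\cL(N)$. Let $\mathcal R$ be the ring of rational functions with poles in the support of $D+N$.

Suppose $g\in\mathcal R$ has a pole at $z$ of order $k>\operatorname{mult}_zN$. Then $\nabla g$ has a pole at $z$ of order exactly $k+\operatorname{mult}_zD$. If $f$ has a pole at $z$, this holds because the term $g\,\delta f$ dominates. Otherwise $e^f$ behaves like $\epsilon^{-\beta}$ in a local coordinate $\epsilon$. The leading coefficient of $\nabla g$ then carries the factor $k+\beta$, which is nonzero by nonresonance. Two consequences follow.
\begin{itemize}
\item[(i)] If $g\in\mathcal R$ and $\nabla g\in\cL(D+N)$, then $g\in V$.
\item[(ii)] Every element of $\mathcal R$ is congruent modulo $\nabla\mathcal R$ to an element of $\cL(D+N)$. To see this, remove the excess poles one at a time by subtracting multiples of $\nabla(\l-z)^{-k}$ or $\nabla\l^k$.
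\end{itemize}
Since $\nabla$ is injective, the space
\[
H=\mathcal R/\nabla\mathcal R=\cL(D+N)/\nabla V
\]
has dimension $(r+3)-3=r$.

Let $\mathcal B$ be the manifold of all functions $f$ of the given type. Its coordinates are the points $z_i$, the coefficients of the polar parts and the constant term. Differentiating $f$ in these coordinates identifies $T_f\mathcal B$ with $\cL(D)$.

The spaces $H$ form a vector bundle over $\mathcal B$. The operator $d+df\w$ commutes with $\nabla$ and has square zero, so it defines a flat connection on this bundle. A local flat frame gives linear maps $I:\mathcal R\to\C^r$, depending on $f$, with
\begin{equation}
\ker I=\nabla\mathcal R,\qquad d\,I(g)=I(dg+g\,df).
\label{I}
\end{equation}
This is the algebraic form of the confluent hypergeometric integrals $\int e^fg\,\ell$. We shall use only (\ref{I}). For $f=-\alpha\ln\l+\sum f_j\l^j$, the vectors $I_k=I(\l^k)$ satisfy
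\begin{equation}
\frac{\p I_k}{\p f_j}=I_{k+j},\qquad (k-\alpha)I_k+\sum_jjf_jI_{k+j}=0 .
\label{rec}
\end{equation}

\subsection{Period transform}

Let $\Omega$ be closed. By (\ref{closed}) and (\ref{I}) we have $d\,I(\vt)=I(\nabla h)=0$. So there is a map $u:W\to\C^r$, unique up to translation, with
\begin{equation}
du=I(\vt)=I_{-1}\vt_-+I_0\vt_0+I_1\vt_+ .
\label{period}
\end{equation}

Conversely, let $f,\vt,u$ satisfy (\ref{period}). Then $I(d\vt+df\w\vt)=0$, so $d\vt+df\w\vt=\nabla h$ for a unique two-form $h$ with coefficients in $\mathcal R$. The left-hand side has coefficients in $\cL(D+N)$. By (i), $h$ has coefficients in $V$. Thus (\ref{period}) is equivalent to the existence of a closed form $\Omega$ with the given $f$ and $\vt$.

It remains to impose simplicity. The three-form $Q=\vt\w h$ has coefficients in $\cL(2N)$. Multiplying (\ref{closed}) by $\vt$ we get
\begin{equation}
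\delta f\cdot Q=\vt\w(d\vt-\delta h),
\label{Q}
\end{equation}
and the right-hand side also has coefficients in $\cL(2N)$. Hence
\[
Q\in\cL(2N-D),\qquad \dim\cL(2N-D)=\max(5-r,0).
\]
For $r\ge5$, therefore, a closed form is automatically simple.

For $r\ge3$ the map $I$ is injective on $V$. Indeed, $\nabla g\in V$ implies $g\in V$ by (i). Then $g\,\delta f\in V$, so $g\in\cL(N-D)=0$. Consequently $\Pi(f)=I(V)$ is a three-dimensional subspace of $\C^r$, and it is unchanged by gauge transformations. Combining these facts with Proposition \ref{form} gives our main result.

\begin{theorem}\label{main}
Fix a nonresonant type of degree $r$. Up to gauge and translations of $u$, solutions of the reduction (\ref{sys}), (\ref{red}) correspond to triples $(f,\vt,u)$ that satisfy (\ref{period}) and the $\max(5-r,0)$ scalar equations $Q=0$. For $r\ge3$ the map $u$ is an immersion, and $\vt$ is determined by $u$ and $f$. For $r\ge5$ the solutions are exactly the threefolds in $\C^r$ equipped with a map $f$ to $\mathcal B$ such that the tangent space at each point is $\Pi(f)$.
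\end{theorem}

For $r\ge5$, choose three components $u^j$ of $u$ as independent variables. The reduction becomes a translation-invariant first-order system $\p u^a/\p u^j=P^a_j(f)$ for the other $r-3$ components and the parameters of $f$. The coefficients $P^a_j$ are ratios of $3\times3$ minors of the matrix $(I_{-1},I_0,I_1)$.

\subsection{Reduction of order two}

For $n=2$ we have $r=4$ and $D=2N$, so $Q$ is independent of $\l$. Choose the gauge
\[
f=-\alpha\ln\l+\tfrac12\l^2+\xi_1\l+\xi_2\l^{-1}+\tfrac12\xi_3\l^{-2},\qquad \xi_3\ne0 .
\]
The coefficient of $\l^3$ in (\ref{closed}) gives $h_+=0$. The coefficient of $\l^2$ in (\ref{Q}) then gives $Q=\vt_+\w d\vt_+$.

Suppose that $\xi_1,\xi_2,\xi_3$ are independent on $W$, and take them as coordinates. Subscripts on $F$ and $T$ will denote derivatives in these coordinates. By (\ref{rec}),
\[
dI_k=I_{k+1}d\xi_1+I_{k-1}d\xi_2+\tfrac12I_{k-2}d\xi_3,
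\]
and
\begin{align*}
I_3&=-\xi_1I_2-(1-\alpha)I_1+\xi_2I_0+\xi_3I_{-1},\\
\xi_3I_{-2}&=I_2+\xi_1I_1-\alpha I_0-\xi_2I_{-1},\\
\xi_3I_{-3}&=I_1+\xi_1I_0-(1+\alpha)I_{-1}-\xi_2I_{-2}.
\end{align*}
So $I_{-1},I_0,I_1,I_2$ form a basis of $\C^4$, and we can write
\[
u=FI_2+c_1I_1+c_0I_0+c_{-1}I_{-1}.
\]
Equation (\ref{period}) says that the coefficient of $I_2$ in $du$ vanishes:
\[
dF+(c_1-\xi_1F)\,d\xi_1+\frac{c_{-1}}{\xi_3}\,d\xi_2+\frac{\xi_3c_0-\xi_2c_{-1}}{2\xi_3^2}\,d\xi_3=0 .
\]
This yields the Legendre type formula
\begin{equation}
u=FI_2+(\xi_1F-F_1)I_1-(2\xi_3F_3+\xi_2F_2)I_0-\xi_3F_2I_{-1}.
\label{u2}
\end{equation}
Put $T=2\xi_3F_3+\xi_2F_2-\xi_1F_1-\alpha F$. The coefficient of $I_1$ in $du$ is
\[
\vt_+=-dF_1-T\,d\xi_1+F\,d\xi_2-\tfrac12F_2\,d\xi_3 ,
\]
and $\vt_+\w d\vt_+=0$ becomes
\begin{equation}
(F_{11}+T)(F_{22}+2F_3)+(F_{12}-F)(2T_3-F_{12})=(2F_{13}+F_2)(T_2+F_1).
\label{MA}
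\end{equation}

\begin{prop}\label{two}
Solutions of the reduction of order two with independent $\xi_1,\xi_2,\xi_3$ correspond to solutions of the Monge--Amp\`ere equation (\ref{MA}) for which (\ref{u2}) is an immersion.
\end{prop}

Such solutions exist. At $\xi=(0,0,1)$, take the two-jet with $F_{22}=F_{13}=1$ and all other entries zero. It satisfies (\ref{MA}) and gives
\[
du=-I_1d\xi_3-2I_0d\xi_1-I_{-1}d\xi_2,
\]
which has rank three. Near this jet, (\ref{MA}) can be solved for $F_{11}$. By the Cauchy--Kovalevskaya theorem, the general solution depends on two functions of two variables.

\subsection{Reductions of order three and higher}

For $r\ge5$ the system of Theorem \ref{main} may be overdetermined, and we now show that it is involutive. Fix the gauge by restricting $f$ to a submanifold $\mathcal B_0\subset\mathcal B$ of dimension $r-1$, transversal to the directions $1$ and $\delta f$. On $\C^r\times\mathcal B_0$ write $du=I(\vt)+\theta$, where $\theta$ takes values in a complement of $\Pi(f)$. Solutions are the integral manifolds of $\theta=0$ on which $\vt_-\w\vt_0\w\vt_+\ne0$.

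Differentiating and projecting to $\C^r/\Pi(f)\cong H/V$, we find
\[
d\theta\equiv-[df\w\vt]\pmod\theta .
\]
This is a linear Pfaffian system without torsion. Its tableau consists of the maps $V\to H/V$, $g\mapsto[\dot fg]$, with $\dot f\in T_f\mathcal B_0$. We use Cartan's test \cite[Ch.~IV]{BCG}. It says that the space of integral elements has dimension at most $s_1+2s_2+3s_3$, where $s_i$ are the characters of the tableau, and that equality implies involution.

Choose a coordinate $z$ on the sphere in which the $r$ zeros of $\delta f$ are finite. Let $P(z)$ be the polynomial with these zeros, counted with multiplicity, and put $\mathcal A=\C[z]/(P)$. Multiplication by a fixed rational function turns $V$ into the space of polynomials in $z$ of degree at most two. Since $\delta V\subset V$, we have $H/V=\cL(D+N)/(\delta f\cdot V+V)$. Restriction to the zeros of $\delta f$ therefore gives
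\[
H/V\cong\mathcal A/V,\qquad T_f\mathcal B_0\cong\mathcal A/\C,
\]
and the tableau acts by multiplication in $\mathcal A$.

To find the characters, take generic $g_1,g_2\in V$. As $g_1$ is invertible in $\mathcal A$, we get $s_1=\dim\mathcal A/V=r-3$. Suppose that $\dot fg_1=\tilde g_1$ and $\dot fg_2=\tilde g_2$ in $\mathcal A$, with $\tilde g_1,\tilde g_2\in V$. The polynomial $\tilde g_1g_2-\tilde g_2g_1$ is divisible by $P$ and has degree at most $4<r$, so it vanishes. Then $g_1$ divides $\tilde g_1$, and $\dot f$ is constant. Hence the tableau has dimension $r-1=s_1+s_2$, and
\[
(s_1,s_2,s_3)=(r-3,2,0),\qquad s_1+2s_2+3s_3=r+1 .
\]

Now regard $\vt$ as a quadratic polynomial in $z$, and consider
\[
df=\gamma\,\vt+c\,\p_z\vt,\qquad \gamma\in\mathcal A,\quad c\in\C .
\]
Then $df\w\vt=c\,\p_z\vt\w\vt$ has degree at most two in $z$. So these formulae define integral elements, depending linearly on $r+1$ parameters.

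We check that the parameters are independent modulo constants in $\mathcal A$. Suppose $\gamma\vt+c\,\p_z\vt$ equals a one-form $\mu$ independent of $z$. The polynomial $(\mu-c\,\p_z\vt)\w\vt$ is divisible by $P$ and has degree at most two, so it vanishes. The three coefficients of $\vt$ are linearly independent, so $\vt$ has no nonzero multiple of degree below two. Thus $\mu=c\,\p_z\vt$, which forces $c=0$, $\mu=0$ and $\gamma=0$. Cartan's bound is attained, and the Cartan--K\"ahler theorem gives the last result.

\begin{theorem}\label{inv}
For every nonresonant type of degree $r\ge5$, the system of Theorem \ref{main} is in involution, with characters $(r-3,2,0)$. Its general local solution depends on two functions of two variables.
\end{theorem}

Together with Propositions \ref{one} and \ref{two}, this gives a closed form of the reduction (\ref{ordern}) for every $n\ge1$. It also shows that each of these reductions retains two of the four functions of two variables in the general solution of (\ref{sys}).

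\end{document}
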